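\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CFL}{\mathit{CFL}^{-}}

\title{Four-genera of links and grid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Liu proved that the genera of disjoint surfaces in $B^{4}$ bounded by the components of a link give an upper bound for its $h$-function. We give a short proof of this inequality that uses no surgery, no $d$-invariants and no functoriality. The surface is cut into two pieces, and each piece is treated by comparing two filtrations on a single grid complex.
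\end{abstract}

\maketitle

\section{Introduction}

Suppose that the components of an oriented link $\cL=L_{1}\cup\cdots\cup L_{n}\subset S^{3}$ have zero linking numbers, so that they bound disjoint surfaces in $B^{4}$. Heegaard Floer homology restricts the genera of these surfaces. For knots, Rasmussen bounded his local $h$-invariants in terms of the slice genus \cite[Theorem 2.3]{Ras}. For links, the corresponding invariants are the $H$-function of \cite{GN,BG} and its normalization $h$, which we recall in Section \ref{background}. B.~Liu extended Rasmussen's bound as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Liu}}]
\label{main}
Let $\cL=L_{1}\cup\cdots\cup L_{n}$ be an oriented link in $S^{3}$ whose pairwise linking numbers vanish. If $\Sigma_{1},\dots,\Sigma_{n}\subset B^{4}$ are disjoint smooth surfaces, where $\Sigma_{i}$ has boundary $L_{i}$ and genus $g_{i}$, then every $\bm{v}\in\ZZ^{n}$ satisfies
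$$
h_{\cL}(\bm{v})\leq\sum_{i=1}^{n}f_{g_{i}}(v_{i}),
\qquad\text{where}\quad
f_{g}(v)=\max\left\{0,\left\lceil\frac{g-|v|}{2}\right\rceil\right\}.
$$
\end{theorem}

The purpose of this paper is to give a simpler proof. The theorem follows in a few lines from its values at certain lattice points, where it takes this form.

\begin{theorem}
\label{corners}
In the setting of Theorem \ref{main}, write $(g_{1},\dots,g_{n})=\bm{a}+\bm{b}$, where $\bm{a}$ and $\bm{b}$ are vectors of nonnegative integers. Then
$$H_{\cL}(\bm{b}-\bm{a})\leq a_{1}+\cdots+a_{n}.$$
\end{theorem}

Here is the argument. We cut the surfaces along an $n$-component link $\cL'$, so that the inner piece has genera $\bm{a}$ and no maxima, and the outer piece has genera $\bm{b}$ and no minima. In a grid diagram, a saddle moves two $X$-markings. This leaves the chain complex unchanged and only shifts its filtration. For the inner piece we get $H_{\cL'}(\bm{a})=0$ at once. For the outer piece we get $H_{\cL}(\bm{s}+\bm{b})\leq H_{\cL'}(\bm{s})$, after using the chain homotopies between the $U$-variables to gain one filtration level for each maximum. The symmetry of the $H$-function joins the two statements:
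\begin{equation}
\label{chain}
H_{\cL}(\bm{b}-\bm{a})\leq H_{\cL'}(-\bm{a})=H_{\cL'}(\bm{a})+\sum_{i}a_{i}=\sum_{i}a_{i}.
\end{equation}

Liu's proof, like Rasmussen's, passes through closed $3$-manifolds. It needs the large surgery formula, the $d$-invariant inequality for manifolds with $b_{1}>0$, and the $d$-invariants of circle bundles; see also \cite{GLM}. Zemke gave a second proof for knots \cite[Section 10]{Z2}, which we expect to adapt to links. His deduction is short, but the work is done by his link Floer TQFT \cite{Z1}, its grading formula, and a nonvanishing theorem for its maps. Our proof uses none of these results, and does not assume that $H$ is a concordance invariant. The facts we quote from Floer theory are all about links in $S^{3}$: the grid description, conjugation symmetry, and the effect of adding a split unknot.

Several of the ideas are borrowed. Dividing the genus into two parts is the idea behind Zemke's choice of decoration. The treatment of a saddle as a move of $X$-markings is due to Sarkar \cite{Sar}, who used it to bound $\tau$. Following opposite ends of the homology through minima and through maxima is in the spirit of \cite[Chapter 8]{OSS}. Cavallo \cite{Cav} extended Sarkar's birth, saddle and death maps to the full complex with the Alexander filtrations collapsed to one, and obtained genus bounds for invariants that include a one-variable analogue of $H$. To our knowledge, what is new here is the reduction \eqref{chain} and the treatment of maxima in Proposition \ref{outer}. They allow us to keep all $n$ filtrations without constructing maps for the individual critical points.

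\medskip
{\bf Organization of the paper.} Section \ref{background} states the facts we need about the $H$-function and grid diagrams. Section \ref{proof} contains the proofs of Theorems \ref{corners} and \ref{main}. Section \ref{examples} records an example in which both are sharp.

\medskip
{\bf Notations and Conventions.} Links and surfaces are oriented, each $\Sigma_{i}$ is connected, and $\FF=\ZZ/2\ZZ$. Bold letters are vectors. We write $\bm{u}\preceq\bm{v}$ when $u_{i}\leq v_{i}$ for all $i$, and $|\bm{s}|$ for the sum $s_{1}+\cdots+s_{n}$. The symbol $\sqcup$ denotes a split union of links.

\section{Background}
\label{background}

\subsection{The $h$-function}

Let $\cL$ have $n$ components and zero linking numbers. The link Floer complex $\CFL(\cL)$ of \cite{OS} is a finitely generated free complex over $\FF[U_{1},\dots,U_{n}]$. Its generators have a degree $M$ and Alexander gradings $\bm{A}=(A_{1},\dots,A_{n})\in\ZZ^{n}$. The variable $U_{i}$ lowers $M$ by $2$ and $A_{i}$ by $1$. We say that a chain has $\bm{A}\preceq\bm{s}$ if all of its monomials do, and these chains form a subcomplex $A^{-}(\cL,\bm{s})$. The homology of $\CFL(\cL)$ is $\FF[U]$, with $1$ in degree $0$ and each $U_{i}$ acting as $U$.

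By definition, $-2H_{\cL}(\bm{s})$ is the top degree of a non-torsion class in the homology of $A^{-}(\cL,\bm{s})$ \cite[Definition 3.9]{BG}. The unlink has $H$-function $\sum_{i}\max\{0,-s_{i}\}$, and
$$h_{\cL}(\bm{s})=H_{\cL}(\bm{s})-\sum_{i=1}^{n}\max\{0,-s_{i}\}.$$

Call a homogeneous cycle \emph{essential} if it is nonzero in the homology of the whole complex. A high power of $U_{1}\cdots U_{n}$ carries the whole complex into $A^{-}(\cL,\bm{s})$, so a homogeneous cycle of this subcomplex is non-torsion exactly when it is essential. Hence
\begin{equation}
\label{defH}
H_{\cL}(\bm{s})=\min\{k\mid\text{some essential cycle of degree $-2k$ has }\bm{A}\preceq\bm{s}\}\geq 0.
\end{equation}
Multiplying such a cycle by powers of the $U_{i}$ shows that
\begin{equation}
\label{growth}
H_{\cL}(\bm{v})\leq H_{\cL}(\bm{u})+\sum_{i=1}^{n}\max\{0,u_{i}-v_{i}\}.
\end{equation}

The next lemma is well known; see \cite[Lemma 5.5]{YLiu} and \cite[Section 2.3]{GLM}.

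\begin{lemma}
\label{symmetry}
$H_{\cL}(-\bm{s})=H_{\cL}(\bm{s})+|\bm{s}|$.
\end{lemma}

\begin{proof}
A Heegaard diagram $(\Sigma,\bm{\alpha},\bm{\beta},\bm{w},\bm{z})$ for $\cL$ and its conjugate $(-\Sigma,\bm{\beta},\bm{\alpha},\bm{z},\bm{w})$ present the same link. They have the same generators and holomorphic disks, and the gradings in the conjugate are $M-2|\bm{A}|$ and $-\bm{A}$ \cite[Section 8]{OS}. So $U^{\bm{k}}x\mapsto U^{\bm{k}+\bm{s}-\bm{A}(x)}x$ is an isomorphism, of degree $-2|\bm{s}|$, from $A^{-}(\cL,\bm{s})$ in the first diagram to $A^{-}(\cL,-\bm{s})$ in the second.
\end{proof}

We also need the complex of $\cL\sqcup\cO$, where $\cO$ is an unlink with components numbered $n+1,\dots,n+r$. Choose any $\kappa(1),\dots,\kappa(r)\in\{1,\dots,n\}$, and put $T_{j}=U_{n+j}+U_{\kappa(j)}$. There is a filtered homotopy equivalence over $\FF[U_{1},\dots,U_{n+r}]$,
\begin{equation}
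\label{split}
\CFL(\cL\sqcup\cO)\simeq\CFL(\cL)\otimes_{\FF}\FF[T_{1},\dots,T_{r}]\otimes_{\FF}\Lambda^{*}(\theta_{1},\dots,\theta_{r}),\qquad\partial\theta_{j}=T_{j},
\end{equation}
where each $\theta_{j}$ has degree $-1$ and all Alexander gradings zero. This is the K\"unneth formula \cite[Section 11]{OS}, applied to the connected sum of $\cL$ with $r$ two-component unlinks, the $j$th of them attached to $L_{\kappa(j)}$. Indeed, the complex of the two-component unlink has two generators $1,\theta$ in Alexander grading zero, with $\partial\theta=U_{1}+U_{2}$.

\subsection{Grid diagrams}

A grid diagram $G$ has one $O$-marking and one $X$-marking in each row and column. We denote the two sets of markings by $\OO$ and $\XX$. The link runs horizontally from $O$ to $X$ and vertically from $X$ to $O$, with vertical strands passing over horizontal ones. The grid complex $C(G)$ is free over a polynomial ring with one variable for each $O$-marking. Its generators $x$ are the sets of lattice points with one point on each horizontal and each vertical circle of the toroidal grid. The differential counts empty rectangles, weighted by the variables of the $O$-markings inside them. We use four facts from \cite{MOS} and \cite[Sections 1 and 2]{MOST}.

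\begin{enumerate}
\item[(G1)] The graded chain complex $C(G)$ depends only on $\OO$.

\item[(G2)] For points $p,q$ of the plane, let $\cJ(p,q)$ be $\frac12$ if $(p_{1}-q_{1})(p_{2}-q_{2})>0$ and $0$ otherwise, and extend $\cJ$ bilinearly. If a component $K$ carries the markings $\XX_{K}$ and $\OO_{K}$, its Alexander grading is
$$A_{K}(x)=\cJ\Bigl(x-\tfrac12(\XX+\OO),\ \XX_{K}-\OO_{K}\Bigr)-\frac{\#\OO_{K}-1}{2}.$$
The variable of a marking on $K$ lowers $A_{K}$ by $1$ and preserves the other Alexander gradings.

\item[(G3)] Choose one $O$-marking on each component. Over the ring generated by their variables, $C(G)$ is filtered homotopy equivalent to the link Floer complex. In particular, \eqref{defH} can be applied in $C(G)$.

\item[(G4)] If $U$ and $U'$ are the variables of two markings on the same component $K$, there is a module map $\Psi$ of degree $-1$ with $\partial\Psi+\Psi\partial=U+U'$. It lowers $A_{K}$ by at least $1$ and raises no other Alexander grading. (It counts empty rectangles containing an $X$-marking, summed over the $X$-markings on an arc of $K$ between the two $O$-markings.)
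\end{enumerate}

\section{The proof of the main theorem}
\label{proof}

\subsection{Band moves}

A \emph{colored link} is a link whose components are labeled by colors $1,\dots,n$. In an $n$-component link, the $i$th component has color $i$. All bands are compatible with orientations and have both feet on the same color. For a grid diagram $G$ of a colored link, let $A^{G}_{i}$ be the sum of the $A_{K}$ over the components $K$ of color $i$, and let $\bm{A}^{G}=(A_{1}^{G},\dots,A_{n}^{G})$.

\begin{lemma}
\label{bands}
Let $\cL_{2}$ be obtained from a colored link $\cL_{1}$ by surgery along disjoint bands. Suppose that $k_{i}$ bands have color $i$, and that the number of components of color $i$ changes from $\ell_{i}$ to $\ell_{i}'$. Then $\cL_{1}$ and $\cL_{2}$ have grid diagrams $G_{1}$ and $G_{2}$ with the same colored $O$-markings, so that $C(G_{1})=C(G_{2})$, and on every monomial of this complex
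$$A_{i}^{G_{2}}\leq A_{i}^{G_{1}}+\frac{k_{i}+\ell_{i}'-\ell_{i}}{2}.$$
\end{lemma}

\begin{proof}
By an isotopy, make each band a small square in the projection, away from the rest of the diagram. Turning it over if necessary, we may assume that the link passes it as on the left of Figure \ref{swap}. Treating the squares as points, make the diagram rectilinear and generic in the usual way, with vertical strands on top. If the squares are small enough, this gives a grid diagram $G_{1}$ in which each band lies in a $2\times2$ block with two $X$-markings and no $O$-markings. Surgery along the band moves these two markings to the other diagonal of the block. Doing this in every block gives $G_{2}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (0.5,0.5) rectangle (1.5,1.5);
\draw[gray] (0,0) grid (2,2);
\draw[thick,->] (-0.8,1.5)--(0.5,1.5)--(0.5,-0.8);
\draw[thick,->] (2.8,0.5)--(1.5,0.5)--(1.5,2.8);
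\node[fill=white,inner sep=1pt] at (0.5,1.5) {$X$};
\node[fill=white,inner sep=1pt] at (1.5,0.5) {$X$};
\fill (1,1) circle (2pt);
\node at (4,1) {$\longrightarrow$};
\begin{scope}[xshift=6cm]
\draw[gray] (0,0) grid (2,2);
\draw[thick,->] (-0.8,1.5)--(1.5,1.5)--(1.5,2.8);
\draw[thick,->] (2.8,0.5)--(0.5,0.5)--(0.5,-0.8);
\node[fill=white,inner sep=1pt] at (1.5,1.5) {$X$};
\node[fill=white,inner sep=1pt] at (0.5,0.5) {$X$};
\fill (1,1) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Surgery along the shaded band. The dot is the point $z$.}
\label{swap}
\end{figure}

Let $\XX_{j}$ and $\OO_{j}$ be the markings of color $j$. By (G2),
\begin{equation}
\label{colored}
A^{G_{1}}_{j}(x)=\cJ\Bigl(x-\tfrac12(\XX+\OO),\ \XX_{j}-\OO_{j}\Bigr)-\frac{\#\OO_{j}-\ell_{j}}{2},
\end{equation}
and similarly for $G_{2}$. Consider one move, of color $i$, in a block with center $z$. It adds
$$P=p_{NE}+p_{SW}-p_{NW}-p_{SE}$$
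to $\XX$ and to $\XX_{i}$, where the four points are the centers of the four cells. If $q$ lies outside the closed square that they span, the terms of $\cJ(q,P)$ cancel in pairs. Directly from the definition,
$$\cJ(p_{NW},P)=\cJ(p_{SE},P)=0,\qquad\cJ(z,P)=\cJ(P,P)=1.$$
Thus $P$ pairs to zero with every marking present before the move, and with every lattice point other than $z$. So the $\cJ$-term of \eqref{colored} is unchanged for $j\neq i$, and for $j=i$ it changes by $\cJ(x,P)-\frac12\cJ(P,P)=\pm\frac12$. Summing over the bands proves the inequality on generators. Each variable has the same effect on $\bm{A}^{G_{1}}$ as on $\bm{A}^{G_{2}}$, so it holds on all monomials.
\end{proof}

\subsection{Minima and maxima}

In this subsection, $\cL$ and $\cL'$ are $n$-component links with zero linking numbers.

\begin{proposition}
\label{inner}
Let $\cO$ be an unlink with $m_{i}$ components of color $i$. If $\cL'$ is obtained from $\cO$ by surgery along disjoint bands, of which $m_{i}-1+2a_{i}$ have color $i$, then $H_{\cL'}(\bm{a})=0$.
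\end{proposition}

\begin{proof}
Take $G_{1}$ and $G_{2}$ from Lemma \ref{bands}, so that $\bm{A}^{G_{2}}\preceq\bm{A}^{G_{1}}+\bm{a}$. Since $H_{\cO}(\bm{0})=0$, there is an essential cycle of degree $0$ with $\bm{A}^{G_{1}}\preceq\bm{0}$. The same cycle has $\bm{A}^{G_{2}}\preceq\bm{a}$.
\end{proof}

\begin{proposition}
\label{outer}
Let $\cO$ be an unlink with $d_{i}$ components of color $i$. If $\cL\sqcup\cO$ is obtained from $\cL'$ by surgery along disjoint bands, of which $d_{i}+2b_{i}$ have color $i$, then $H_{\cL}(\bm{s}+\bm{b})\leq H_{\cL'}(\bm{s})$ for all $\bm{s}\in\ZZ^{n}$.
\end{proposition}

\begin{proof}
Lemma \ref{bands} gives diagrams $G_{1}$ for $\cL'$ and $G_{2}$ for $\cL\sqcup\cO$, with a common complex $C$ on which
\begin{equation}
\label{loss}
\bm{A}^{G_{2}}\preceq\bm{A}^{G_{1}}+\bm{b}+\bm{d}.
\end{equation}
We will use (G4) to win back the extra term $\bm{d}$.

Let $r=|\bm{d}|$, and let $\kappa(j)$ be the color of the $j$th component of $\cO$. Choose one $O$-marking on each component in $G_{2}$, with variables $U_{1},\dots,U_{n+r}$, and put $T_{j}=U_{n+j}+U_{\kappa(j)}$. By (G3), there is a homotopy equivalence $F$ from $C$ to the right side of \eqref{split}, which is linear over these variables and filtered with respect to $G_{2}$. Expand $F(x)$ in monomials in the $T$'s and $\theta$'s, and for $0\leq j\leq r$ let
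$$F_{j}(x)\in\CFL(\cL)\quad\text{be the coefficient of the monomial }\theta_{1}\cdots\theta_{j}.$$
The map $F_{0}$ is a quasi-isomorphism, because the last two factors of \eqref{split} form the Koszul resolution of $\FF$. Moreover, each $F_{j}$ sends chains with $\bm{A}^{G_{2}}\preceq\bm{t}$ into $A^{-}(\cL,\bm{t})$. This is because the $\theta$'s have Alexander grading zero, and setting the $T$'s to zero replaces each $U_{n+1},\dots,U_{n+r}$ by a variable of the same color.

In $G_{1}$, the markings for $U_{n+j}$ and $U_{\kappa(j)}$ lie on the same component. So (G4) provides a map $\Psi_{j}$ with $\partial\Psi_{j}+\Psi_{j}\partial=T_{j}$, which lowers $A^{G_{1}}_{\kappa(j)}$ by at least $1$ and raises no other $A_{i}^{G_{1}}$. Choose an essential cycle $x_{0}\in C$ of degree $-2H_{\cL'}(\bm{s})$ with $\bm{A}^{G_{1}}\preceq\bm{s}$, and define
$$x_{j}=\Psi_{j}(x_{j-1})\qquad(1\leq j\leq r).$$
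Then $x_{r}$ has $\bm{A}^{G_{1}}\preceq\bm{s}-\bm{d}$. By \eqref{loss}, $F_{r}(x_{r})$ lies in $A^{-}(\cL,\bm{s}+\bm{b})$, and it has the same degree as $x_{0}$. It remains to see that it is an essential cycle.

Since $\partial x_{j}=T_{j}x_{j-1}+\Psi_{j}(\partial x_{j-1})$ and $\partial x_{0}=0$, induction on $j$ gives
$$\partial x_{j}\equiv T_{j}x_{j-1}\pmod{(T_{1},\dots,T_{j-1})C}.$$
Apply $F$ and compare the coefficients of $T_{j}\theta_{1}\cdots\theta_{j-1}$. If $y_{j}$ is the coefficient of this monomial in $F(x_{j})$, the result is
$$F_{j}(x_{j})+\partial y_{j}=F_{j-1}(x_{j-1}).$$
Hence $F_{r}(x_{r})$ differs by a boundary from the essential cycle $F_{0}(x_{0})$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{corners}]
Isotope the surfaces so that the radius is a Morse function on them, with the minima first, then all the saddles at one level, and then the maxima (\cite{KSS}; see also \cite[Lemma 2.1]{Sar}). This gives a colored unlink $\cO_{-}$ with disjoint bands attached, such that surgery along all the bands yields $\cL\sqcup\cO_{+}$ for a colored unlink $\cO_{+}$. Suppose that $\Sigma_{i}$ has $m_{i}$ minima and $d_{i}$ maxima. Since $\chi(\Sigma_{i})=1-2g_{i}$, there are $m_{i}-1+2g_{i}+d_{i}$ bands of color $i$. Together with the $m_{i}$ disks around the minima, they form a connected surface of genus $g_{i}$.

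Select $m_{i}-1$ bands that join these disks into one disk. Now suppose that the disks and the selected bands form a surface with one boundary circle and genus less than $g_{i}$. Then two of the remaining bands have interlaced feet on this circle, since otherwise the remaining bands would add no genus. Selecting these two raises the genus by $1$ and again leaves one boundary circle. After $a_{i}$ such steps we have selected $m_{i}-1+2a_{i}$ bands of color $i$, and $d_{i}+2b_{i}$ are left.

Do this for every color, and let $\cL'$ be the result of surgery on $\cO_{-}$ along the selected bands. It has one component of each color. These components bound disjoint surfaces, so their linking numbers vanish. Proposition \ref{inner} applies to the selected bands, and Proposition \ref{outer} applies to the others. Together with Lemma \ref{symmetry}, they give
\[
H_{\cL}(\bm{b}-\bm{a})\leq H_{\cL'}(-\bm{a})=H_{\cL'}(\bm{a})+|\bm{a}|=|\bm{a}|.\qedhere
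\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\bm{v}$, put
$$
a_{i}=\begin{cases}
0 & \text{if } v_{i}>g_{i},\\
\lceil (g_{i}-v_{i})/2\rceil & \text{if } |v_{i}|\leq g_{i},\\
g_{i} & \text{if } v_{i}<-g_{i},
\end{cases}
$$
and $b_{i}=g_{i}-a_{i}\geq0$. By \eqref{growth} with $\bm{u}=\bm{b}-\bm{a}$ and Theorem \ref{corners},
$$H_{\cL}(\bm{v})\leq\sum_{i=1}^{n}\bigl(a_{i}+\max\{0,\,g_{i}-2a_{i}-v_{i}\}\bigr).$$
In the three cases, the $i$th summand is $0$, $\lceil(g_{i}-v_{i})/2\rceil$ and $-v_{i}$ respectively. In each case it equals $f_{g_{i}}(v_{i})+\max\{0,-v_{i}\}$. Subtracting the $H$-function of the unlink gives $h_{\cL}(\bm{v})\leq\sum_{i}f_{g_{i}}(v_{i})$.
\end{proof}

\section{Examples}
\label{examples}

The following standard example shows that nothing is lost in \eqref{chain}. Links with linked components for which the genus bounds are sharp can be found in \cite[Section 4]{Liu}.

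\begin{example}
Let $\cL$ be the split union of the positive torus knots $T(2,2g_{i}+1)$, and let the $\Sigma_{i}$ be their genus $g_{i}$ Seifert surfaces, pushed into $B^{4}$. The knot $T(2,2g+1)$ has $h$-function $f_{g}$, and the $H$-function is additive under split unions \cite[Proposition 3.11]{BG}. So equality holds in Theorem \ref{main} for every $\bm{v}$, and in Theorem \ref{corners} for every choice of $\bm{a}$ and $\bm{b}$.
\end{example}

\end{document}
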